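\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{An elementary approach to host algebras\\ of locally convex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a locally convex space and $C\subseteq V'$ a weak-$*$-closed
convex set whose support function is locally bounded on the non-empty
interior $W$ of its domain. A theorem of K.-H.~Neeb identifies the
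$C^*$-algebra of the tube $V+iW$ with $C_0(C)$ and shows that it is a host
algebra for $V$ with momentum set $C$. We give a short proof which works
directly with functions on $C$. It needs no unbounded operators, reproducing
kernels or holomorphic extension theorems. We also give a short proof that
host semigroups of arbitrary Lie groups lead to host algebras.
\end{abstract}

\section*{Introduction}

The continuous unitary representations of a locally compact group $G$ are
encoded in a single $C^*$-algebra $C^*(G)$. Its construction uses Haar
measure and is therefore unavailable for infinite dimensional Lie groups.
Grundling's {\it host algebras} \cite{Gr05} are a substitute: they are
$C^*$-algebras which encode a selected class of representations of $G$.

In \cite{Ne08}, Neeb obtains host algebras from complex involutive
semigroups. His construction culminates in a complete description for the
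additive group of a locally convex space $V$ and the tube semigroups $V+iW$
(\cite[Thm.~5.1]{Ne08}; we follow the numbering of the arXiv version). The
algebras are of the form $C_0(C)$ for a convex set $C\subseteq V'$, and $C$
is recovered as the momentum set. This theorem underlies the spectral theorem
for semibounded representations of $V$ in \cite[Thm.~4.1]{Ne09}. Host
algebras for semibounded representations of non-abelian groups were later
constructed in \cite{NSZ17}, using smoothing operators and Nelson's
Commutator Theorem.

The only proof of \cite[Thm.~5.1]{Ne08} that we know is the original one.
Three of its steps depend on substantial representation theory, and we replace
each of them by a calculation with functions on $C$.
\begin{itemize}
\item The holomorphy of the canonical map $V+iW\to C_0(C)$ is obtained there
by realizing $C_0(C)$ on a Hilbert space and applying continuity and extension
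theorems from \cite{Ne00} on finite dimensional subspaces. We write down its
power series.
\item The host property is deduced there from the theory of host semigroups,
which uses reproducing kernel spaces and a uniqueness result for
representations of the half plane. We read it off from the Fourier transform
of the Poisson kernel.
\item The momentum set is computed there through essential selfadjointness,
spectral measures and a criterion for smooth vectors. We observe that the
momentum of a smooth state is the barycenter of a probability measure on~$C$.
\end{itemize}
No result of \cite{Ne08} is used.

Several ingredients have predecessors. The description by bounded characters
and the use of the Alaoglu--Bourbaki and Stone--Weierstra\ss{} Theorems are
retained from \cite{Ne08}; for characters bounded by an absolute value, see
also \cite{BM84}. The embedding of $V$ into a weighted function space in
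Lemma~\ref{lem:weight} appears at the end of Section~1 of \cite{Ne09}. In
finite dimensions, Kr\"otz uses Poisson integrals to pass from a group to a
complex semigroup (\cite[Prop.~II.16]{Kr01}). The moment argument is the
classical one for characteristic functions (\cite[Sect.~XV.4]{Fe71}).

We proceed as follows. Section~1 computes the norm of the $C^*$-algebra of a
tube. Section~2 contains the estimate which yields both local compactness and
holomorphy. The main theorem is proved in Section~3. Section~4 is not needed
for it; there we reprove the general result of \cite[Sect.~2]{Ne08} that host
semigroups define host algebras.

\subsection*{Preliminaries}

Smoothness of maps between locally convex spaces is understood as in
\cite{Gl02}: the map is continuous and all iterated directional derivatives
exist and are jointly continuous. A smooth map with complex linear
differentials is {\it holomorphic}. Throughout, $V$ is a real locally convex
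space and its dual $V'$ carries the weak-$*$-topology. Elements of $V'$ are
extended complex linearly to $V_\C$.

We write $M(\cA)$ for the multiplier algebra of a $C^*$-algebra $\cA$ and
recall that $M(C_0(X))=C_b(X)$ for a locally compact space $X$. A
non-degenerate representation $(\rho,\cH)$ of $\cA$ has a unique extension
$\tilde\rho$ to $M(\cA)$, determined by $\tilde\rho(m)\rho(a)=\rho(ma)$
(\cite[Sect.~3.12]{Pe79}). Accordingly, a state
$\phi=\la\rho(\cdot)\xi,\xi\ra$ has the canonical extension
$\tilde\phi=\la\tilde\rho(\cdot)\xi,\xi\ra$.

Let $G$ be a Lie group with Lie algebra $\mathbf L(G)$ and
$\eta\colon G\to U(M(\cA))$ a homomorphism. Put
$\rho_G:=\tilde\rho\circ\eta$. Then $(\cA,\eta)$ is a {\it host algebra} for
$G$ if, for non-degenerate representations $\rho$ on any given Hilbert space,
\begin{description}
\item[\rm(H1)] $\rho_G$ is strongly continuous, and
\item[\rm(H2)] $\rho$ is determined by $\rho_G$.
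\end{description}
We call $\eta$ {\it strictly smooth} if the elements $a\in\cA$ for which
$g\mapsto\eta(g)a$ and $g\mapsto a\eta(g)$ are smooth form a dense subspace.
This implies (H1), because $\rho_G(g)\rho(a)\xi=\rho(\eta(g)a)\xi$ and the
vectors $\rho(a)\xi$ with such $a$ span a dense subspace.

A state $\phi$ is {\it smooth} if $\tilde\phi\circ\eta$ is smooth. Its
momentum is
$$\Psi_\eta(\phi):=\tfrac1i\,d(\tilde\phi\circ\eta)(\mathbf 1)\in\mathbf L(G)'.$$
The {\it momentum set} $I_\eta$ is the weak-$*$-closure of the set of these
functionals.

\section{$C^*$-algebras associated to tubes}

In this section we recall the algebra $C^*(S,\alpha)$ and compute its norm for
a tube. Only scalar-valued holomorphic functions enter the computation.

\begin{definition}
(a) A {\it complex involutive semigroup} is a complex manifold $S$ with a
holomorphic associative product and an antiholomorphic involution satisfying
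$(st)^*=t^*s^*$. An {\it absolute value} is a function
$\alpha\colon S\to[0,\infty[$ with $\alpha(s^*)=\alpha(s)$ and
$\alpha(st)\le\alpha(s)\alpha(t)$.

(b) Let $\alpha$ be a locally bounded absolute value. We call a map $\beta$
from $S$ to a $C^*$-algebra {\it admissible} if it is a holomorphic morphism
of involutive semigroups with $\|\beta(s)\|\le\alpha(s)$ for all $s$. The
$C^*$-algebra $C^*(S,\alpha)$ is the Hausdorff completion of the semigroup
algebra $\C[S]$ for the seminorm
\begin{equation}\label{eq:def}
\Big\|\sum_j c_j\delta_{s_j}\Big\|
:=\sup_{\beta\ \rm admissible}\Big\|\sum_j c_j\beta(s_j)\Big\|.
\end{equation}
We write $\eta_\alpha(s)$ for the image of $\delta_s$. Each admissible $\beta$
induces a morphism $\hat\beta$ on $C^*(S,\alpha)$ with
$\hat\beta\circ\eta_\alpha=\beta$, and $\|a\|=\sup_\beta\|\hat\beta(a)\|$ for
all $a\in C^*(S,\alpha)$. (In \cite{Ne08} one first completes $\C[S]$ for the
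larger seminorm $\sum_j|c_j|\alpha(s_j)$, which gives the same algebra.)

(c) For a non-empty open convex cone $W\subseteq V$, the {\it tube} $V+iW$ is
a complex involutive semigroup under addition, with $(x+iy)^*:=-x+iy$.
\end{definition}

\begin{proposition}\label{prop:norm}
Let $\alpha$ be a locally bounded absolute value on a tube $S=V+iW$ and
$$C_\alpha:=\{f\in V' : e^{-f(y)}\le\alpha(x+iy)\ \text{for all}\ x+iy\in S\}.$$
Then, with the convention $\sup\emptyset=0$,
$$\Big\|\sum_jc_j\eta_\alpha(s_j)\Big\|
=\sup_{f\in C_\alpha}\Big|\sum_jc_je^{if(s_j)}\Big|.$$
\end{proposition}

\begin{proof}
The range of an admissible map generates a commutative $C^*$-algebra, whose
norm is the supremum over its characters. Composition with a character
preserves admissibility. In \eqref{eq:def} it therefore suffices to consider
non-zero admissible maps $\chi\colon S\to\C$. The functions $e^{if}$,
$f\in C_\alpha$, are such maps, and we show that there are no others.

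Differentiating $\chi(s+h)\chi(t)=\chi(s)\chi(t+h)$ at $h=0$ gives
$\chi(t)\,d\chi(s)=\chi(s)\,d\chi(t)$. Fix $t$ with $\chi(t)\ne0$ and put
$f:=d\chi(t)/(i\chi(t))$, a continuous complex linear functional on $V_\C$.
Then $\chi e^{-if}$ has zero differential on the convex set $S$. It is thus a
non-zero constant and, being multiplicative, equals $1$. For $y\in W$ we have
$(iy)^*=iy$, so $e^{-f(y)}=\chi(iy)$ is real. Hence the linear functional
$\Im f|_V$ maps the open set $W$ into $\pi\Z$ and must vanish. So $f\in V'$,
and $|\chi|\le\alpha$ says that $f\in C_\alpha$.
\end{proof}

\section{Convex sets with locally bounded support function}

For a non-empty weak-$*$-closed convex set $C\subseteq V'$ we put
$$s_C(v):=-\inf\la C,v\ra\quad\text{and}\quad
B(C):=\{v\in V: s_C(v)<\infty\}.$$
The {\it support function} $s_C$ is subadditive and positively homogeneous, so
$B(C)$ is a convex cone. By the Hahn--Banach Theorem,
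\begin{equation}\label{eq:hb}
C=\{f\in V': -f(v)\le s_C(v)\ \text{for all}\ v\in V\}.
\end{equation}
In this section we assume that the interior $W:=B(C)^0$ is non-empty and that
$s_C$ is locally bounded on $W$.

\begin{lemma}\label{lem:hb}
If $f\in V'$ satisfies $-f\le s_C$ on $W$, then $f\in C$.
\end{lemma}

\begin{proof}
Let $v\in B(C)$, $y\in W$ and $\varepsilon>0$. The open set $v+\varepsilon W$
lies in $B(C)$, hence in $W$. Thus
$-f(v+\varepsilon y)\le s_C(v+\varepsilon y)\le s_C(v)+\varepsilon s_C(y)$.
Let $\varepsilon\to0$ and apply \eqref{eq:hb}.
\end{proof}

\begin{lemma}\label{lem:weight}
For each $y\in W$ there is an $M\in\R$ such that $\omega(f):=f(y)+M$ is
positive on $C$ and
$$T\colon V_\C\to C_b(C),\qquad (Th)(f):=\frac{f(h)}{\omega(f)},$$
is a well-defined continuous linear map.
\end{lemma}

\begin{proof}
Choose a symmetric $0$-neighborhood $N\subseteq V$ and $M$ with $s_C<M$ on
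$y+N$. For $f\in C$ and $u\in N$ we have $f(y\pm u)>-M$, that is,
\begin{equation}\label{eq:key}
|f(u)|<\omega(f).
\end{equation}
Hence $\omega>0$ and $\|Th\|\le2$ on the $0$-neighborhood $N+iN$ of $V_\C$.
\end{proof}

\begin{proposition}\label{prop:hol}
The set $C$ is locally compact, and $\gamma(s)(f):=e^{if(s)}$ defines a
holomorphic map $\gamma\colon V+iW\to C_0(C)$.
\end{proposition}

\begin{proof}
Fix $s=x+iy\in V+iW$ and take $M,\omega,T$ from Lemma~\ref{lem:weight}. The
sets $\{f\in C:\omega(f)\le r\}$ are closed in $V'$ and equicontinuous by
\eqref{eq:key}, hence compact by the Alaoglu--Bourbaki Theorem. As $\omega$ is
continuous, $C$ is locally compact, and $\omega$ tends to $\infty$ at infinity.

The functions $a_n:=\gamma(s)(i\omega)^n/n!$, $n\ge0$, satisfy
$$|a_n|=e^M e^{-\omega}\,\frac{\omega^n}{n!}\le e^M,$$
and this formula also shows that they lie in $C_0(C)$. So the power series
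$F(b):=\sum_{n\ge0}a_nb^n$ defines a holomorphic map from the open unit ball
of the Banach algebra $C_b(C)$ to $C_0(C)$. For $\|Th\|<1$,
$$F(Th)(f)=e^{if(s)}\sum_{n\ge0}\frac{(if(h))^n}{n!}=e^{if(s+h)}.$$
Thus $\gamma(s+h)=F(Th)$ for $h$ near $0$.
\end{proof}

\section{The host algebra of a tube}

We can now prove \cite[Thm.~5.1]{Ne08}. The proof also shows that no closure
is needed in the definition of the momentum set.

\begin{theorem}\label{thm:main}
Let $V$ be a real locally convex space and $C\subseteq V'$ a non-empty
weak-$*$-closed convex set. Suppose that $W:=B(C)^0$ is non-empty and $s_C$ is
locally bounded on $W$. Then:
\begin{description}
\item[\rm(1)] $S:=V+iW$ is an open complex involutive subsemigroup of $V_\C$,
on which $\alpha_C(x+iy):=e^{-\inf\la C,y\ra}$ is a locally bounded absolute
value.
\item[\rm(2)] $C$ is weak-$*$-locally compact.
\item[\rm(3)] The map $\gamma\colon S\to C_0(C)$, $\gamma(s)(f)=e^{if(s)}$, is
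admissible and induces an isomorphism
$\hat\gamma\colon C^*(S,\alpha_C)\to C_0(C)$.
\item[\rm(4)] The homomorphism $\eta\colon V\to C(C,\T)=U(M(C_0(C)))$,
$\eta(v)(f):=e^{if(v)}$, is strictly smooth, $(C_0(C),\eta)$ is a host algebra
for $V$, and $I_\eta=C$.
\end{description}
\end{theorem}

\begin{proof}
(1) The set $W$ is an open convex cone, and $s_C$ is subadditive and locally
bounded on it.

(2) is part of Proposition~\ref{prop:hol}.

(3) The map $\gamma$ is a morphism of involutive semigroups with
$\|\gamma(s)\|=\alpha_C(s)$, and it is holomorphic by
Proposition~\ref{prop:hol}. Lemma~\ref{lem:hb} gives $C_{\alpha_C}=C$, so
$\hat\gamma$ is isometric by Proposition~\ref{prop:norm}. The functions
$\gamma(iy)(f)=e^{-f(y)}$, $y\in W$, have no zeros, and they separate the
points of $C$ because $W$ spans $V$. By the Stone--Weierstra\ss{} Theorem,
$\hat\gamma$ is onto.

(4) The map $v\mapsto\eta(v)\gamma(s)=\gamma(s+v)$ is smooth for each $s\in S$,
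and $\gamma(S)$ spans a dense subspace. So $\eta$ is strictly smooth and (H1)
holds.

For (H2), let $d\nu(t):=dt/(\pi(1+t^2))$ and recall that
$\int_\R e^{it\lambda}\,d\nu(t)=e^{-\lambda}$ for $\lambda\ge0$. Let
$x+iy\in S$ and $m:=s_C(y)$, so that $\lambda:=f(y)+m\ge0$ for every $f\in C$.
For $a\in\gamma(S)$ we obtain
\begin{equation}\label{eq:poisson}
\gamma(x+iy)\,a=\int_\R e^{m(1+it)}\,\eta(x+ty)a\ d\nu(t).
\end{equation}
Indeed, the integrand is a bounded continuous function with values in
$C_0(C)$, and both sides agree at each $f\in C$. Applying a non-degenerate
representation $(\rho,\cH)$ to \eqref{eq:poisson} gives
$$\rho(\gamma(x+iy))\xi=\int_\R e^{m(1+it)}\rho_V(x+ty)\xi\ d\nu(t)$$
for all $\xi\in\rho(\gamma(S))\cH$. These vectors span a dense subspace, so
the formula holds for all $\xi\in\cH$. Thus $\rho_V$ determines $\rho$ on
$\gamma(S)$, hence on $C_0(C)$.

It remains to find $I_\eta$. Evaluation at $f\in C$ is a smooth state with
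momentum $f$. Conversely, let $\phi$ be a smooth state. It is integration
against a Radon probability measure $\mu$ on $C$, and so is $\tilde\phi$, as
the multiplication representation on $L^2(C,\mu)$ shows. For $v\in V$, the
function
$$k(t):=\tilde\phi(\eta(tv))=\int_Ce^{itf(v)}\,d\mu(f)$$
is smooth. Fatou's Lemma yields
$$\int_Cf(v)^2\,d\mu(f)
\le\liminf_{t\to0}\int_C\frac{2-2\cos(tf(v))}{t^2}\,d\mu(f)=-k''(0)<\infty.$$
Hence $f\mapsto f(v)$ is integrable, and we may differentiate $k$ under the
integral:
$$\Psi_\eta(\phi)(v)=\tfrac1i\,k'(0)=\int_Cf(v)\,d\mu(f)\ge-s_C(v).$$
Now \eqref{eq:hb} gives $\Psi_\eta(\phi)\in C$. The range of $\Psi_\eta$ is
therefore exactly the closed set~$C$.
\end{proof}

As noted in \cite{Ne08}, the theorem accounts for all algebras defined by tubes.

\begin{corollary}
Let $\alpha$ be a locally bounded absolute value on any tube $S_0=V+iW_0$ and
$C:=C_\alpha$. If $C=\emptyset$, then $C^*(S_0,\alpha)=\{0\}$. Otherwise $C$
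satisfies the hypotheses of Theorem~\ref{thm:main}, and
$\eta_\alpha(s)\mapsto\gamma(s)$ defines an isomorphism
$C^*(S_0,\alpha)\to C_0(C)$.
\end{corollary}

\begin{proof}
The first case follows from Proposition~\ref{prop:norm}, so let
$C\ne\emptyset$. By its definition, $C$ is closed and convex, and
$e^{s_C(y)}\le\alpha(iy)$ on $W_0$. Thus $W_0\subseteq B(C)^0$, and $s_C$ is
bounded above on some neighborhood $y_0+N$ of a point $y_0\in W_0$. Given
$y\in B(C)^0$, choose $\varepsilon>0$ with $y-\varepsilon y_0\in B(C)$. Then
$$s_C(y+\varepsilon u)\le s_C(y-\varepsilon y_0)+\varepsilon s_C(y_0+u)
\quad\text{for}\quad u\in N.$$
Since also $s_C\ge-f$ for any $f\in C$, the function $s_C$ is bounded near
$y$. As $W_0$ spans $V$, Proposition~\ref{prop:norm} and the
Stone--Weierstra\ss{} Theorem give the isomorphism as in (3) above.
\end{proof}

\section{General host semigroups}

We finally turn to the last proposition of \cite[Sect.~2]{Ne08}, which
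concerns arbitrary Lie groups. Here the $C^*$-identity replaces the
reproducing kernel spaces. The $G$-invariance of $\alpha$ assumed there is not
needed.

\begin{definition}
(a) A {\it multiplier} $m$ of a complex involutive semigroup $S$ is a pair of
holomorphic self-maps $s\mapsto ms$, $s\mapsto sm$ with $s(mt)=(sm)t$,
$m(st)=(ms)t$ and $(st)m=s(tm)$. The multipliers form an involutive monoid
$M(S)$ under composition, with $(sm)^*=m^*s^*$. Its unitary group is denoted
by $U(M(S))$. If $S$ has an approximate identity, it embeds into $M(S)$.

(b) Let $G$ be a connected Lie group with a smooth exponential function. A
{\it host semigroup} $(S,\eta,W)$ consists of a complex involutive semigroup
$S$ with an approximate identity, a homomorphism $\eta\colon G\to U(M(S))$,
and an open convex $\mathrm{Ad}(G)$-invariant cone $W\subseteq\mathbf L(G)$,
subject to the following conditions. We write $gs:=\eta(g)s$,
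$sg:=s\eta(g)$ and $\C_+:=\{z\in\C:\Im z\ge0\}$, with $z^*:=-\bar z$.
\begin{description}
\item[\rm(HS1)] The map $(g,s)\mapsto gs$ is smooth.
\item[\rm(HS2)] For $x\in W$, the map $r\mapsto\eta(\exp rx)$ extends to a
morphism of involutive semigroups $\hat\eta_x\colon\C_+\to M(S)$ such that
$(z,s)\mapsto\hat\eta_x(z)s$ is continuous and $\hat\eta_x$ maps the open half
plane $\C_+^0$ holomorphically into $S$.
\item[\rm(HS3)] A holomorphic function on $S$ which vanishes on
$\hat\eta_x(\C_+^0)$ for every $x\in W$ is zero.
\end{description}
\end{definition}

The next lemma is proved by the classical argument for weakly holomorphic
maps. We use the standard fact that a continuous map from an open subset of a
complex locally convex space to a Banach space is holomorphic if it is so on
each affine complex line (\cite{BS71,Gl02}).

\begin{lemma}\label{lem:eta}
For each locally bounded absolute value $\alpha$ on a complex involutive
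semigroup $S$, the map $\eta_\alpha\colon S\to C^*(S,\alpha)$ is holomorphic.
\end{lemma}

\begin{proof}
Work in a chart, and choose an open balanced $0$-neighborhood $N$ with
$\alpha\le K$ on $s+N$. For admissible $\beta$, the Schwarz Lemma gives
$\|\beta(s+zh)-\beta(s)\|\le2K|z|$ for $h\in N$ and $|z|<1$. By \eqref{eq:def}
the same bound holds for $\eta_\alpha$, which is therefore continuous. Its
integral around a triangle in a complex line within the chart is annihilated by
every $\hat\beta$, hence is zero. Morera's Theorem completes the proof.
\end{proof}

\begin{theorem}
Let $(S,\eta,W)$ be a host semigroup for $G$, let $\alpha$ be a locally bounded
absolute value on $S$, and put $\cA:=C^*(S,\alpha)$. There is a unique
homomorphism $\tilde\eta\colon G\to U(M(\cA))$ with
$\tilde\eta(g)\eta_\alpha(s)=\eta_\alpha(gs)$. It is strictly smooth, and
$(\cA,\tilde\eta)$ is a host algebra for $G$.
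\end{theorem}

\begin{proof}
From $(gs)^*(gt)=s^*t$ we get $(ga)^*(ga)=a^*a$ for $a\in\C[S]$, so
$\|ga\|=\|a\|$ by the $C^*$-identity. Likewise $\|ag\|=\|a\|$. Left and right
multiplication by $g$ thus extend to isometries of $\cA$. The multiplier
identities pass from $S$ to $\cA$ by linearity and density, which gives
$\tilde\eta$ and its uniqueness. By (HS1) and Lemma~\ref{lem:eta}, both
$\eta_\alpha(gs)$ and $\eta_\alpha(sg)=\eta_\alpha(g^{-1}s^*)^*$ are smooth in
$g$. So $\tilde\eta$ is strictly smooth and (H1) holds.

For (H2), let $\rho_1,\rho_2$ be non-degenerate representations on $\cH$
inducing the same representation $\rho_G$ of $G$, and put
$\sigma_j:=\rho_j\circ\eta_\alpha$. For $x\in W$ and $s,t\in S$, consider
$$D(z):=\sigma_2(t)\,\sigma_1(\hat\eta_x(z)s)-\sigma_2(t\hat\eta_x(z))\,\sigma_1(s),
\qquad z\in\C_+.$$
This function is continuous by (HS2) and
$t\hat\eta_x(z)=(\hat\eta_x(z^*)t^*)^*$. For real $z$, both terms equal
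$\sigma_2(t)\rho_G(\exp zx)\sigma_1(s)$, so $D(z)=0$. On $\C_+^0$,
$$D(z)=\sigma_2(t)\big(\sigma_1(\hat\eta_x(z))-\sigma_2(\hat\eta_x(z))\big)\sigma_1(s)$$
is holomorphic. Schwarz reflection, applied to matrix coefficients, gives
$D=0$. Since $s,t$ are arbitrary and the $\rho_j$ are non-degenerate,
$\sigma_1=\sigma_2$ on $\hat\eta_x(\C_+^0)$. Applying (HS3) to the matrix
coefficients of $\sigma_1-\sigma_2$, we obtain $\sigma_1=\sigma_2$, and hence
$\rho_1=\rho_2$.
\end{proof}

\begin{thebibliography}{NSZ17}

\bibitem[BM84]{BM84} C.~Berg and P.~H.~Maserick, {\it Exponentially bounded
positive definite functions}, Illinois J. Math. {\bf 28} (1984), 162--179.

\bibitem[BS71]{BS71} J.~Bochnak and J.~Siciak, {\it Analytic functions in
topological vector spaces}, Studia Math. {\bf 39} (1971), 77--112.

\bibitem[Fe71]{Fe71} W.~Feller, ``An Introduction to Probability Theory and
Its Applications,'' Vol.~II, 2nd ed., Wiley, 1971.

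\bibitem[Gl02]{Gl02} H.~Gl\"ockner, {\it Infinite-dimensional Lie groups
without completeness restrictions}, Banach Center Publ. {\bf 55} (2002),
43--59.

\bibitem[Gr05]{Gr05} H.~Grundling, {\it Generalising group algebras},
J. London Math. Soc. {\bf 72} (2005), 742--762.

\bibitem[Kr01]{Kr01} B.~Kr\"otz, {\it On the dual of complex
Ol'shanski\u\i{} semigroups}, Math. Z. {\bf 237} (2001); arXiv:math/0006200.

\bibitem[Ne00]{Ne00} K.-H.~Neeb, ``Holomorphy and Convexity in Lie Theory,''
de Gruyter, 2000.

\bibitem[Ne08]{Ne08} K.-H.~Neeb, {\it A complex semigroup approach to group
algebras of infinite dimensional Lie groups}, Semigroup Forum {\bf 77} (2008),
5--35; arXiv:0709.1062.

\bibitem[Ne09]{Ne09} K.-H.~Neeb, {\it Semi-bounded unitary representations of
infinite-dimensional Lie groups}, in ``Infinite Dimensional Harmonic
Analysis~IV,'' World Scientific, 2009; arXiv:0804.3484.

\bibitem[NSZ17]{NSZ17} K.-H.~Neeb, H.~Salmasian and C.~Zellner, {\it Smoothing
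operators and $C^*$-algebras for infinite dimensional Lie groups}, Internat.
J. Math. {\bf 28} (2017); arXiv:1505.02659.

\bibitem[Pe79]{Pe79} G.~K.~Pedersen, ``$C^*$-Algebras and their Automorphism
Groups,'' Academic Press, 1979.

\end{thebibliography}

\end{document}
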